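\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A short proof of the improved stepping-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $N \not\rightarrow (n)_\ell^k$ if the $k$-subsets of an $N$-set can be
colored with $\ell$ colors so that no $n$-set has all of its $k$-subsets in one
color. Conlon, Fox and Sudakov sharpened the stepping-up lemma of Erd\H{o}s and
Hajnal by showing that, for $k \geq 4$, this relation implies
$2^N \not\rightarrow (n+3)_\ell^{k+1}$, with $n+2$ in place of $n+3$ when $k$ is
odd or $\ell \geq 3$. We give a short proof of their theorem, including its
off-diagonal form. A single argument, which compares three pairs of edges,
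replaces their two case analyses and their auxiliary graph. It also gives the
bound $n+2$ for all $n>k\geq 4$ and $\ell \geq 2$.
\end{abstract}

\section{Introduction}

Suppose that the $k$-subsets of a set are colored with $0,\ldots,\ell-1$, where
$\ell \geq 2$. A subset is {\it monochromatic in color $i$} if each of its
$k$-subsets has color $i$. We write $N \not\rightarrow (n_i)_{i<\ell}^k$ if some
such coloring of $[N]=\{1,\ldots,N\}$ has, for every $i$, no $n_i$-set that is
monochromatic in color $i$. When every $n_i$ equals $n$, this is shortened to
$N \not\rightarrow (n)_\ell^k$. Sets with fewer than $k$ elements are vacuously
monochromatic, so we assume throughout that $n_i \geq k$.

The {\it Ramsey number} $r_k(n)$ is the smallest $N$ for which
$N \not\rightarrow (n)_2^k$ fails. The classical way to bound it from below is
to start with a random coloring of triples and then raise the uniformity one
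step at a time, using the following result of Erd\H{o}s and Hajnal (see
\cite{GRS90}).

\begin{theorem}[Stepping-up Lemma]\label{EH}
For $k \geq 3$, the relation $N \not\rightarrow (n)_\ell^k$ implies
$2^N \not\rightarrow (2n+k-4)_\ell^{k+1}$.
\end{theorem}

Each step roughly doubles $n$, so the total loss is exponential in $k$. Conlon,
Fox and Sudakov \cite[Theorem 4]{CFS13} showed that an additive constant per
step is enough.

\begin{theorem}[Conlon, Fox and Sudakov]\label{CFS}
Let $k \geq 4$ and $N \not\rightarrow (n_i)_{i<\ell}^k$. Then
$2^N \not\rightarrow (n_i+a_i)_{i<\ell}^{k+1}$, where the increments
$(a_0,\ldots,a_{\ell-1})$ may be taken to be
\begin{enumerate}
\item $(3,3,1,\ldots,1)$;
\item $(2,2,1,\ldots,1)$, if $k$ is odd;
\item $(2,2,2,1,\ldots,1)$, if $\ell \geq 3$.
\end{enumerate}
\end{theorem}

Their proof uses one coloring for part 1 and a family of colorings, indexed by
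the proper colorings of an auxiliary graph, for parts 2 and 3. These are checked
in two separate analyses with eleven subcases in all. The proof of parts 2 and 3
tacitly assumes that $n_i>k$ when $a_i=2$, since it uses the $(k+3)$rd vertex of
a set of size $n_i+2$. We read those two parts with the same
assumption.\footnote{The excluded value $n_i=k$ means that color $i$ is never
used, and we do not claim parts 2 and 3 in that case. The construction in
\cite{CFS13} does fail there: for $k=5$ it gives color $1$ to every $6$-subset
of $\{0,1,16,20,22,24,25\}$, whatever the original coloring is.}

Jartoux, Keller, Smorodinsky and Yuditsky \cite{JKSY21} later showed that every
increment can be $1$ if up to three new colors are allowed. Without new colors,
Lysenst{\o}en \cite{L26} recently obtained the increments $(2,2,1,\ldots,1)$ for
$k=4$. For $k \geq 5$ he obtained $(1,2)$ once the sizes are large enough in
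terms of $k$; with two colors, $n_0,n_1 \geq 2k$ suffices. Neither paper
recovers all of Theorem \ref{CFS}.

Here we prove the three parts of Theorem \ref{CFS} at once, in the following
stronger form.

\begin{theorem}\label{main}
Let $k \geq 4$, $n_0,n_1>k$ and $N \not\rightarrow (n_i)_{i<\ell}^k$. Then
$$2^N \not\rightarrow (n_0+2,\,n_1+2,\,n_2+1,\ldots,n_{\ell-1}+1)^{k+1}.$$
\end{theorem}

This contains parts 2 and 3. Applied with $n_0+1$ and $n_1+1$ in place of $n_0$
and $n_1$, it gives part 1 for all $n_i \geq k$. It also shows that
$r_{k+1}(n+2)>2^{r_k(n)-1}$ whenever $n>k\geq 4$, which appears to be new when
$k \geq 6$ is even and $n$ is close to $k$.

The proof builds on two earlier ideas. From \cite{CFS13} we take the idea of
coloring an edge by the kind and the parity of the position of its first local
extremum, and of comparing edges made of consecutive vertices. For odd $k$ our
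coloring is essentially theirs. From \cite{JKSY21} we take the observation that
the original coloring can be used on every edge with no local maximum, and not
only on the monotone edges. Such edges are called caterpillars there and in
\cite{L26}, and both papers color other edges by parities attached to a binary
tree. We add two things. First, we disregard local minima when $k$ is even,
which makes the third color and the auxiliary graph unnecessary. Second, we show
directly that in a monochromatic set only the first and the last edge of
consecutive vertices can contain an extremum that counts. This removes the case
analysis on where the first two extrema lie.

\section{The Step-Up Coloring}

Fix $k \geq 4$ and a coloring $\phi$ of the $k$-subsets of $[N]$ which shows
that $N \not\rightarrow (n_i)_{i<\ell}^k$. Our vertex set is
$T=\{0,1,\ldots,2^N-1\}$, and an {\it edge} is a $(k+1)$-subset of $T$. For
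distinct $x,y \in T$, let $\delta(x,y) \in [N]$ be the position of the most
significant binary digit in which they differ. If $x<y<z$, then
\begin{equation}\label{delta}
\delta(x,y) \neq \delta(y,z) \qquad \mbox{and} \qquad
\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
Indeed, $y$ has digit $1$ in position $\delta(x,y)$ and digit $0$ in position
$\delta(y,z)$, so these positions are distinct. In the larger of them exactly
one of $x,z$ differs from $y$, and above it neither does.

For $X=\{x_0<\cdots<x_m\} \subseteq T$, let $\delta(X)$ be the sequence
$(\delta_1,\ldots,\delta_m)$ with $\delta_j=\delta(x_{j-1},x_j)$. Neighboring
terms are distinct by (\ref{delta}). A term of a sequence, other than the first
or the last, is a {\it peak} if it is larger than both of its neighbors and a
{\it valley} if it is smaller than both. The key definition is the following.
\begin{center}
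{\it If $k$ is even, a turn is a peak. If $k$ is odd, a turn is a peak or a
valley.}
\end{center}

The first lemma is standard for monotone sequences and is due to \cite{JKSY21}
in general. We include its proof.

\begin{lemma}\label{sub}
If $\delta(X)$ has no turn, then its terms are distinct, and each of its
nonempty subsequences has no turn and equals $\delta(Y)$ for some
$Y \subseteq X$.
\end{lemma}

\begin{proof}
For odd $k$ the sequence $\delta(X)$ is monotone. For even $k$ it is a
decreasing sequence followed by an increasing one, either of which may be empty.
So no subsequence has a turn, and it is enough to show that any single term can
be removed by deleting a vertex. To remove the first or last term, delete $x_0$
or $x_m$. Any other term is smaller than one of its neighbors, as it is not a
peak. By (\ref{delta}), deleting the vertex shared by these two terms leaves
just the larger one. Finally, any two terms form $\delta(Y)$ for some triple
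$Y$, so they are distinct by (\ref{delta}).
\end{proof}

For an edge $Y$ with $\delta(Y)=(\delta_1,\ldots,\delta_k)$, define
$$C(Y)=\begin{cases}
\phi(\{\delta_1,\ldots,\delta_k\}) & \mbox{if $\delta(Y)$ has no turn,}\\
p \bmod 2 & \mbox{if its first turn is a peak $\delta_p$,}\\
(p+1) \bmod 2 & \mbox{if its first turn is a valley $\delta_p$.}
\end{cases}$$
The first line makes sense by Lemma \ref{sub}. Note that two edges with turns
get different colors if their first turns differ in exactly one of two respects:
the parity of the position, and the kind (peak or valley).

\begin{lemma}\label{block}
If $X$ is monochromatic in color $i$ under $C$, then every block of $n_i$
consecutive terms of $\delta(X)$, viewed as a sequence by itself, has a turn.
\end{lemma}

\begin{proof}
The block is $\delta(X')$ for some $X' \subseteq X$. If it has no turn, then by
Lemma \ref{sub} its terms are $n_i$ distinct elements of $[N]$, and any $k$ of
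them form a sequence $\delta(Y)$ with no turn, for some edge $Y \subseteq X'$.
Their color under $\phi$ is therefore $C(Y)=i$, contrary to the choice of
$\phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X=\{x_0<\cdots<x_m\}$ be monochromatic in color $i$ under $C$, and write
$\delta(X)=(\delta_1,\ldots,\delta_m)$. We must rule out $m=n_i$ for $i \geq 2$
and $m=n_i+1$ for $i=0,1$. Consider the {\it windows}
$$W_s=(\delta_s,\ldots,\delta_{s+k-1}), \qquad 1 \leq s \leq w=m-k+1.$$
Each is the sequence of an edge formed by consecutive vertices of $X$, so all of
them have color $i$. The turns of $W_s$ are the turns of $\delta(X)$ among
$\delta_{s+1},\ldots,\delta_{s+k-2}$.

If $i \geq 2$ and $m=n_i$, then no window has a turn, because of its color.
Hence $\delta(X)$ has no turn, which contradicts Lemma \ref{block}. From now on,
let $i \in \{0,1\}$ and $m=n_i+1$. Since $n_i>k$, there are $w \geq 3$ windows.

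\medskip
\noindent{\bf Step 1:} {\it If $s<w$ and $W_s$ has a turn, then $\delta_{s+1}$
is a turn.}

Otherwise the first turn of $W_s$ is also the first turn of $W_{s+1}$, where it
stands one position earlier. These two windows then have different colors.

\medskip
\noindent{\bf Step 2:} {\it If $1<s<w$, then $W_s$ has no turn.}

Otherwise $\delta_{s+1}$ is a turn, by Step 1. As $k \geq 4$, it is a turn of
$W_{s-1}$, so $\delta_s$ is also a turn, by Step 1 again. Two neighboring turns
must be a peak and a valley. So the first turns of $W_{s-1}$ and $W_s$ are both
in position $2$ but are of different kinds, and these windows have different
colors.

\medskip
\noindent{\bf Step 3:} {\it The windows $W_1$ and $W_w$ have different colors.}

By Step 2, none of $\delta_3,\ldots,\delta_{m-2}$ is a turn. Lemma \ref{block},
applied to the first $n_i$ terms and to the last $n_i$ terms, now shows that
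$\delta_2$ and $\delta_{m-1}$ are both turns. They are the first turns of $W_1$
and $W_w$, in positions $2$ and $k-1$ respectively. If $k$ is even, both are
peaks and the positions have different parity. If $k$ is odd, the positions have
the same parity, but $\delta_2,\ldots,\delta_{m-1}$ is monotone, so one of the
two turns is a peak and the other is a valley. Either way the colors differ.

\medskip
Step 3 contradicts the fact that every window has color $i$, and the theorem
follows. \hfill$\Box$

\end{document}
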